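\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\charge}{\operatorname{charge}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\kat}{\operatorname{kat}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\dvec}{\mathbf{d}}
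\newcommand{\evec}{\mathbf{e}}
\newcommand{\te}{\widetilde e}
\newcommand{\tf}{\widetilde f}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title[Rectangular symmetry and set partitions]{Rectangular Symmetry for Catalan Functions of Set Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05, 05E10; Secondary 05A18, 14M15, 17B37}
\keywords{Catalan functions, katabolizable tableaux, DARK crystals, set partitions, matrix Schubert varieties, combinatorial $R$-matrix}

\begin{document}

\begin{abstract}
Blasiak, Morse, and Pun defined katabolizable tableaux for every tuple of words in the simple reflections, with root ideals as a special case.
We show that this condition depends only on a set partition, and that the complementation involution on tableaux reflects the set partition.
This extends a theorem of Choi from root ideals to all tuples.
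It gives a bijective proof of rectangular symmetry for a Schur positive family attached to matrix Schubert varieties.
We also show that no extension to all nonsymmetric Catalan functions exists, because one of them has a negative monomial coefficient.
This disproves a cohomology vanishing conjecture of Blasiak, Morse, and Pun.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Catalan function~\cite{BMPS} of an upper root ideal $\Psi \subseteq \Delta_n^+ = \{(i, j) : 1 \leq i < j \leq n\}$ and a partition $\mu = (\mu_1, \ldots, \mu_n)$ is
\[
	H(\Psi; \mu) = \prod_{(i, j) \in \Psi}(1 - qR_{i, j})^{-1}s_\mu = \sum_\lambda K^\Psi_{\lambda, \mu}(q)s_\lambda.
\]
Here $R_{i, j}$ adds $\evec_i - \evec_j$ to the subscript, and $s_\alpha = \det(h_{\alpha_i - i + j})$ for $\alpha \in \Z^n$.
Blasiak, Morse, and Pun proved that $K^\Psi_{\lambda, \mu}(q)$ counts the \emph{$\Psi$-katabolizable} tableaux of shape $\lambda$ and content $\mu$ by charge~\cite[Theorem~2.18]{BMP}.

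For $\lambda \subseteq (k^n)$, let $\lambda^\perp = (k - \lambda_n, \ldots, k - \lambda_1)$, and let $\Psi^\dagger$ be the reflection of $\Psi$ in the antidiagonal.
The rectangular symmetry $K^\Psi_{\lambda, \mu}(q) = K^{\Psi^\dagger}_{\lambda^\perp, \mu^\perp}(q)$ goes back to Shimozono and Weyman in the parabolic case~\cite{SW}.
On tableaux, it corresponds to the involution $\Phi_{n, k}$ given by column complementation and the Lascoux-Sch\"utzenberger (LS) action of the longest permutation~\cite{LS}.
Kirillov and Shimozono proved a version for column catabolism and sequences of rectangles~\cite[Section~8]{KS}.
Choi recently proved that $\Phi_{n, k}$ sends $\Psi$-katabolizable tableaux to $\Psi^\dagger$-katabolizable tableaux for every root ideal $\Psi$~\cite[Theorem~1.1]{Cho}.

Katabolism is defined in~\cite{BMP} in much greater generality.
We fix $\ell \geq n$.
Every tuple $\bw = (w_1, \ldots, w_n)$ of words in the letters $1, \ldots, \ell - 1$ determines a DARK crystal and a set of \emph{$\bw$-katabolizable} tableaux.
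In Section~\ref{subsec:placements}, we attach to $\bw$ a set partition $\sigma(\bw)$ of $[n] = \{1, \ldots, n\}$ by a sorting procedure.
We write $\sigma^\dagger$ for the image of a set partition $\sigma$ under $i \mapsto n + 1 - i$.

\begin{thm}\label{thm:main}
Let $\bw$ and $\bw'$ be tuples of words with $\sigma(\bw') = \sigma(\bw)^\dagger$.
Let $T$ be a semistandard tableau of partition content $(\mu_1, \ldots, \mu_n)$ and width at most $k$.
Then $T$ is $\bw$-katabolizable if and only if $\Phi_{n, k}T$ is $\bw'$-katabolizable.
In particular, the set of $\bw$-katabolizable tableaux of content $\mu$ depends only on $\sigma(\bw)$.
\end{thm}

We may therefore speak of \emph{$\sigma$-katabolizable} tableaux.
Every set partition occurs, so every $\bw$ has a partner $\bw'$.
Root ideals give a Catalan number of set partitions $\sigma(\Psi)$, with $\sigma(\Psi^\dagger) = \sigma(\Psi)^\dagger$, and this case is Choi's theorem.
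Example~\ref{ex:stronger} shows two tableaux that are separated by a set partition but not by shape, content, charge, or any root ideal.

The proof rests on a criterion in which the symmetry is visible.
For $S \subseteq [n]$, let $T_S$ be the tableau obtained by moving the parts $\mu_s$, $s \in S$, to the front by the LS action and keeping the entries at most $|S|$.
A tableau is \emph{Yamanouchi} if its shape equals its content.
For an interval $I \subseteq [n]$, let $\bl_I(\sigma)$ be the number of blocks of $\sigma$ that meet $I$.

\begin{thm}\label{thm:criterion}
Let $T$ have content $\mu_1 > \cdots > \mu_n > 0$.
There is a unique set partition $\type(T)$ such that, for every interval $I \subseteq [n]$,
\[
	\bl_I(\type(T)) = \max\{|S| : S \subseteq I, \ T_S \text{ is Yamanouchi}\}.
\]
The tableau $T$ is $\bw$-katabolizable if and only if $\bl_I(\type(T)) \geq \bl_I(\sigma(\bw))$ for every interval $I$.
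If $k \geq \width(T)$ and $k > \mu_1$, then $\type(\Phi_{n, k}T) = \type(T)^\dagger$.
\end{thm}

This criterion fails when $\mu$ has repeated parts (Remark~\ref{rem:limits}), and we do not have a replacement for it.
We pass to such contents by a piecewise-linear limit, following Choi~\cite[Section~5.4]{Cho}.

The new sets of tableaux also count Schur coefficients.
In Section~\ref{sec:algebraic}, we define $H(\sigma; \mu) = \sum_\lambda K^\sigma_{\lambda, \mu}(q)s_\lambda$ by replacing the linear space of $\Psi$ with a matrix Schubert variety.
We have $H(\sigma(\Psi); \mu) = H(\Psi; \mu)$.

\begin{thm}\label{thm:formula}
For every set partition $\sigma$ of $[n]$ and partitions $\lambda, \mu$ with at most $n$ parts, we have $K^\sigma_{\lambda, \mu}(q) = \sum_T q^{\charge(T)}$, where $T$ runs over the $\sigma$-katabolizable tableaux of shape $\lambda$ and content $\mu$.
\end{thm}

Since $\Phi_{n, k}$ preserves charge, we obtain a bijective proof of
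\begin{equation}\label{eq:symmetry}
	K^\sigma_{\lambda, \mu}(q) = K^{\sigma^\dagger}_{\lambda^\perp, \mu^\perp}(q)
	\qquad(\lambda, \mu \subseteq (k^n)).
\end{equation}

It is natural to ask next for a bijection for the nonsymmetric Catalan functions $H(\Psi; \mu; w)$ of~\cite{BMP}.
These are Euler characteristics of vector bundles on Schubert varieties, and they have tabloid formulas when $w$ is \emph{tame}.
Reflection does not preserve tameness, so one would need a positive formula for all $w$.
Blasiak, Morse, and Pun conjectured atom positivity and the vanishing of higher cohomology for all $w$~\cite[Conjecture~3.4]{BMP}.
Kato proved the vanishing in the tame case and left the general case open~\cite{Kat}.
A computation of Alexandersson implies that atom positivity fails (Remark~\ref{rem:credit}).
We show that even monomial positivity fails.

\begin{thm}\label{thm:negative}
There are a root ideal $\Psi \subseteq \Delta_{42}^+$, a partition $\mu$, and $w \in \mathfrak S_{42}$ such that $H(\Psi; \mu; w)$ has a negative coefficient in the monomial basis.
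In particular, the vanishing conjecture \cite[Conjecture~3.4(ii)]{BMP} is false.
\end{thm}

\subsection{Organization}

Section~\ref{sec:algebraic} defines $H(\sigma; \mu)$ and $\sigma(\bw)$ and proves a rotation formula.
Section~\ref{sec:involution} describes the effect of $\Phi_{n, k}$ on the tableaux $T_S$.
Section~\ref{sec:dark} recalls katabolism, DARK crystals, and the combinatorial $R$-matrix.
Section~\ref{sec:preservation} proves Theorems~\ref{thm:main}, \ref{thm:criterion}, and~\ref{thm:formula}, and Section~\ref{sec:nonsymmetric} proves Theorem~\ref{thm:negative}.

\section{Set partitions and algebraic rectangular symmetry}\label{sec:algebraic}

\subsection{Catalan functions of set partitions}\label{subsec:functions}

An \emph{arc} of a set partition $\sigma$ is a pair $(i, j)$, $i < j$, of consecutive elements of a block.
For an interval $I$, let $r_I(\sigma)$ be the number of arcs in $I \times I$.
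Then $\bl_I(\sigma) = |I| - r_I(\sigma)$, and these numbers determine $\sigma$ by inclusion-exclusion.

A \emph{chain} in a matrix is a sequence of nonzero entries whose row indices and column indices both strictly increase.
Let $\mathcal M_\sigma$ be the set of strictly upper triangular $n \times n$ matrices $M$ over $\Z_{\geq 0}$ such that, for every interval $I$, all chains in $M_{I \times I}$ have length at most $r_I(\sigma)$.
By~\cite[Theorem~B]{KM}, these are the exponents of the standard monomials of the variety of strictly upper triangular matrices $X$ with $\operatorname{rank} X_{I \times I} \leq r_I(\sigma)$ for all $I$.

\begin{defn}
With $|M| = \sum M_{i, j}$ and $\wt(M) = \sum M_{i, j}(\evec_i - \evec_j)$, we set
\[
	H(\sigma; \mu) = \sum_{M \in \mathcal M_\sigma}q^{|M|}s_{\mu + \wt(M)} = \sum_\lambda K^\sigma_{\lambda, \mu}(q)s_\lambda.
\]
\end{defn}

\begin{exmp}\label{ex:rank-one}
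Let $\sigma = 1|23|4$ and $\Psi = \{(1, 3), (1, 4), (2, 3), (2, 4)\}$.
Then $\mathcal M_\sigma$ consists of the matrices supported on $\Psi$ with $M_{1, 3}M_{2, 4} = 0$.
Hence $H(\sigma; \mu) = H(\Psi; \mu) - q^2H(\Psi; \mu + (1, 1, -1, -1))$.
\end{exmp}

The algebraic argument of~\cite[Section~2.8]{SW} and~\cite[Proposition~2.1]{Cho} carries over.

\begin{prop}\label{prop:algebraic}
The identity \eqref{eq:symmetry} holds for every set partition $\sigma$.
\end{prop}
\begin{proof}
Let $\rho = (n - 1, \ldots, 0)$, and let $\mathcal P_\sigma(\beta)$ be the sum of $q^{|M|}$ over $M \in \mathcal M_\sigma$ with $\wt(M) = \beta$.
Straightening gives
\[
	K^\sigma_{\lambda, \mu}(q) = \sum_{u \in \mathfrak S_n}\sgn(u)\,\mathcal P_\sigma\bigl(u(\lambda + \rho) - (\mu + \rho)\bigr).
\]
Antidiagonal reflection sends chains to chains, so $\mathcal P_{\sigma^\dagger}(-w_0\beta) = \mathcal P_\sigma(\beta)$ for the longest permutation $w_0$.
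The term of $u$ therefore equals the term of $w_0uw_0$ in the sum for $K^{\sigma^\dagger}_{\lambda^\perp, \mu^\perp}(q)$.
\end{proof}

\subsection{Placements}\label{subsec:placements}

A \emph{placement} is an injection $p : [n] \to \Z_{> 0}$ with $p(j) < \ell + j$ for all $j$.
The pairs $(p(j) - \ell, j)$ with $p(j) > \ell$ are the arcs of a set partition $\sigma(p)$.
For $a \geq 0$ and $0 \leq c \leq n$, we set
\[
	N_p(a, c) = |\{j \leq c : p(j) \leq a\}|.
\]
For $i \geq 0$, we have
\begin{equation}\label{eq:N-blocks}
	N_p(\ell + i, c) = \min\{i, c\} + \bl_{[i + 1, c]}(\sigma(p)).
\end{equation}

We use two operations on placements.
Let $1 \leq i < \ell$.
If $i$ occurs in $p(1), \ldots, p(n)$ and $i + 1$ does not occur before it, then $s_i * p$ is obtained by interchanging the values $i$ and $i + 1$.
Otherwise $s_i * p = p$.
The placement $\tau p$ of $[n + 1]$ is $(1, p(1) + 1, \ldots, p(n) + 1)$.
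We have $N_{s_i * p}(a, c) = N_p(a, c)$ for $a \neq i$, and
\begin{align}
	N_{s_i * p}(i, c) &= \max\{N_p(i - 1, c),\, N_p(i + 1, c) - 1\}, \label{eq:N-star}\\
	N_{\tau p}(a + 1, c + 1) &= N_p(a, c) + 1. \label{eq:N-tau}
\end{align}
Every placement also satisfies
\begin{equation}\label{eq:N-bounds}
	\max\{N_p(i - 1, c),\, N_p(i + 1, c) - 1\} \leq N_p(i, c) \leq \min\{N_p(i + 1, c),\, N_p(i - 1, c) + 1\}.
\end{equation}

\begin{defn}\label{def:list}
Given $\bw = (w_1, \ldots, w_n)$, we start with the list $(1, \ldots, \ell)$ and perform the following step for $j = 1, \ldots, n$.
For each letter $i$ of $w_j$, from left to right, we put the entries in positions $i$ and $i + 1$ in decreasing order.
We then remove the first entry, call it $p_\bw(j)$, and append $\ell + j$.
We set $\sigma(\bw) = \sigma(p_\bw)$.
\end{defn}

\begin{lem}\label{lem:recursion}
We have $p_{(iw_1, w_2, \ldots, w_n)} = s_i * p_\bw$ and $p_{(\emptyset, w_2, \ldots, w_n)} = \tau p_{(w_2, \ldots, w_n)}$.
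In particular, $\sigma(\bw)$ does not depend on $w_1$.
\end{lem}
\begin{proof}
The second identity holds because the list after the first step is $(2, \ldots, \ell + 1)$.
For the first, we compare the run for $\bw$ with the run that starts with $i$ and $i + 1$ interchanged.
Every other entry compares with $i$ and $i + 1$ in the same way.
If $i$ and $i + 1$ are never compared with each other, then $i$ stays ahead of $i + 1$ in the first run, and the outputs differ by interchanging these values.
Otherwise the runs agree from that comparison on, with $i + 1$ ahead of $i$, and both outputs equal $p_\bw = s_i * p_\bw$.
\end{proof}

For $d \in [\ell]$, let $\mathsf c(d)$ be the word $(\ell - 1)(\ell - 2)\cdots d$.
For $\dvec \in [\ell]^{n - 1}$, we set $\bw(\dvec) = (\emptyset, \mathsf c(d_1), \ldots, \mathsf c(d_{n - 1}))$.
The word $\mathsf c(d_j)$ moves the new entry $\ell + j$ to position $d_j$ and keeps the order of the others.
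A root ideal has the form $\Psi = \{(i, j) : j > h_i\}$ with $i \leq h_i$ and $h_1 \leq \cdots \leq h_n = n$.
It corresponds to $d_i = h_i - i + 1$, and we write $\sigma(\Psi)$ for the resulting set partition.

\begin{lem}\label{lem:root-ideals}
Every set partition of $[n]$ equals $\sigma(\bw(\dvec))$ for some $\dvec$.
For a root ideal $\Psi$, the number $r_I(\sigma(\Psi))$ is the largest number of nonattacking rooks on $\Psi \cap (I \times I)$.
Consequently $\sigma(\Psi^\dagger) = \sigma(\Psi)^\dagger$ and $H(\sigma(\Psi); \mu) = H(\Psi; \mu)$.
\end{lem}
\begin{proof}
Given $\sigma$, we set $p(j) = \ell + i$ if $(i, j)$ is an arc, and $p(j) = t$ if $j$ is the $t$th smallest minimum of a block.
If $(i, i^+)$ is an arc, let $d_i = 1 + |\{j : i < j < i^+, \ p(j) < \ell + i\}|$.
If no arc starts at $i$, let $d_i = \ell$.
By induction on $i$, just before the $i$th removal the list begins with the values $p(j) < \ell + i$, $j \geq i$, in increasing order of $j$.
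Hence $p_{\bw(\dvec)} = p$.

For a root ideal, we write the removed entries in front of the list.
Then $\ell + i$ is inserted at position $h_i + 1$ of the resulting sequence, and these positions weakly increase with $i$.
By induction on $i$, just after this insertion the entries from position $h_i + 1$ on consist of a decreasing sequence of entries greater than $\ell$, followed by entries at most $\ell$.
Thus $j$ is joined to the largest unused $i$ with $(i, j) \in \Psi$, if there is one.

This is the matching of parentheses in the word where the $i$th opening parenthesis precedes the $j$th closing one exactly when $(i, j) \in \Psi$.
The arcs in $[a, c]$ are the matched pairs of the subword running from the $a$th opening parenthesis to the $c$th closing one.
The matching of parentheses is a maximum matching, which proves the rook formula.
This formula is invariant under reflection.
It also shows that $\mathcal M_{\sigma(\Psi)}$ is the set of matrices supported on $\Psi$.
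\end{proof}

For $\ell = n = 4$, the sequence $\dvec = (4, 1, 4)$ gives $p = (1, 2, 6, 3)$ and the set partition $1|23|4$ of Example~\ref{ex:rank-one}.
It is the only set partition of $[4]$ that does not come from a root ideal.

\subsection{The rotation formula}

For $f = f(x_1, \ldots, x_\ell)$, we set
\[
	\pi_if = \frac{x_if - x_{i + 1}s_if}{x_i - x_{i + 1}}, \qquad \theta f = f(x_2, \ldots, x_\ell, qx_1),
\]
and $\pi_w = \pi_{i_1}\cdots\pi_{i_r}$ for a word $w = i_1\cdots i_r$.
For root ideals, the next formula is the symmetric case of~\cite[Theorem~2.3]{BMP}.

\begin{prop}\label{prop:rotation}
If $w_1$ is a reduced word for the longest element of $\mathfrak S_\ell$, then
\begin{equation}\label{eq:rotation}
	H(\sigma(\bw); \mu)(x_1, \ldots, x_\ell) = \pi_{w_1}x_1^{\mu_1}\,\theta\,\pi_{w_2}x_1^{\mu_2}\cdots\theta\,\pi_{w_n}x_1^{\mu_n}.
\end{equation}
\end{prop}
\begin{proof}
For a placement $p$, we consider the $(\ell + n) \times n$ matrices $M$ over $\Z_{\geq 0}$ such that, for all $a$ and $c$, every chain in rows $> a$ and columns $\leq c$ has length at most $c - N_p(a, c)$.
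Let $G_p(y; z)$ be the sum of $\prod(y_az_j)^{M_{a, j}}$ over these matrices.
With the rows read from bottom to top, $G_p$ is the Hilbert series of the matrix Schubert variety of $p$, and its numerator is a double Grothendieck polynomial (\cite[Theorems~A and~B]{KM}; see~\cite[Chapters~15 and~16]{MS} for partial permutations).
The recursion for these polynomials says that $G_{s_i * p} = \pi_iG_p$, where $\pi_i$ acts on $y$.
By \eqref{eq:N-tau}, we also have
\[
	G_{\tau p}(y; z) = \prod_{j \geq 1}(1 - y_1z_j)^{-1}\,G_p(y_2, y_3, \ldots; z_2, z_3, \ldots).
\]
Let $C_p(\mu)$ be the coefficient of $z^\mu$ in
\[
	\prod_{i < j}(1 - z_j/z_i)\;G_p(x_1, \ldots, x_\ell, q/z_1, \ldots, q/z_n; z),
\]
viewed as a power series in $x$ and $q$.
Then $C_{s_i * p}(\mu) = \pi_iC_p(\mu)$.

For a placement $\tau p$, the series above has the form $F(z_1^{-1})/(1 - x_1z_1)$, where $F$ is a power series.
Its coefficient of $z_1^{\mu_1}$ is $x_1^{\mu_1}F(x_1)$.
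In $F(x_1)$, the factor $\prod_{j > 1}(1 - x_1z_j)$ cancels $\prod_{j > 1}(1 - x_1z_j)^{-1}$, and the argument $q/z_1$ becomes $qx_1$.
Thus $C_{\tau p}(\mu) = x_1^{\mu_1}\theta C_p(\mu_2, \ldots, \mu_n)$.
By Lemma~\ref{lem:recursion}, the right side of \eqref{eq:rotation} is $C_p(\mu)$ for $p = p_\bw$.

The word $w_1$ puts $1, \ldots, \ell$ in decreasing order, and they stay in this order.
Hence $c - N_p(a, c) = \min\{c,\, c - N_p(\ell, c) + \ell - a\}$ for $a \leq \ell$.
A chain in rows $> a$ has at most $\ell - a$ entries in the first $\ell$ rows, so the conditions with $a < \ell$ follow from those with $a = \ell$.
By \eqref{eq:N-blocks}, the first $\ell$ rows of $M$ are therefore arbitrary, and the last $n$ rows form an element of $\mathcal M_{\sigma(\bw)}$.
Finally, $s_\alpha(x)$ is the coefficient of $z^\alpha$ in $\prod_{i < j}(1 - z_j/z_i)\prod_{a, j}(1 - x_az_j)^{-1}$.
Thus $C_p(\mu) = H(\sigma(\bw); \mu)$.
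\end{proof}

\section{The involution \texorpdfstring{$\Phi_{n, k}$}{Phi(n,k)} and subtableaux}\label{sec:involution}

All tableaux are semistandard, with entries in $[n]$.
We write $T^{\leq m}$ for the part of $T$ with entries at most $m$, and $u \cdot T$ for the LS action of $u \in \mathfrak S_n$.
This action keeps the shape and permutes the content.

Let $T$ have columns $C_1, \ldots, C_k$, some of which may be empty.
The tableau $D_{n, k}T$ has columns $[n] \setminus C_k, \ldots, [n] \setminus C_1$, and $\Phi_{n, k}T = w_0 \cdot D_{n, k}T$.
The map $D_{n, k}$ commutes with the LS action.
The map $\Phi_{n, k}$ is an involution that preserves charge and sends shape $\lambda$ and content $\mu$ to $\lambda^\perp$ and $\mu^\perp$ (\cite{LS}; see~\cite[Section~3]{Cho}).
Intersecting each column with $[m]$ gives
\begin{equation}\label{eq:restriction}
	(D_{n, k}T)^{\leq m} = D_{m, k}(T^{\leq m}).
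\end{equation}

For $S \subseteq [n]$ with $|S| = m$, we choose $u \in \mathfrak S_n$ that maps $S$ increasingly onto $[m]$, and we set
\[
	T_S = (u \cdot T)^{\leq m}.
\]
This does not depend on $u$, since $s_i$ does not move entries at most $m$ when $i > m$.
For initial and final intervals $S$, these tableaux appear in~\cite[Section~5]{Cho}.
We write $S^\dagger = \{n + 1 - s : s \in S\}$.

\begin{lem}\label{lem:subtableaux}
If $T$ has partition content and width at most $k$, then $(\Phi_{n, k}T)_{S^\dagger} = \Phi_{m, k}(T_S)$.
In particular, $T_S$ is Yamanouchi if and only if $(\Phi_{n, k}T)_{S^\dagger}$ is Yamanouchi.
\end{lem}
\begin{proof}
Let $w_0^{(m)}$ be the longest element of $\mathfrak S_m \subseteq \mathfrak S_n$.
The permutation $w_0^{(m)}uw_0$ maps $S^\dagger$ increasingly onto $[m]$.
By \eqref{eq:restriction},
\[
	(\Phi_{n, k}T)_{S^\dagger} = \bigl(w_0^{(m)} \cdot D_{n, k}(u \cdot T)\bigr)^{\leq m} = w_0^{(m)} \cdot D_{m, k}(T_S).
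\]
The last assertion holds because $\Phi_{m, k}$ complements both shape and content.
\end{proof}

\section{Katabolizable tableaux and DARK crystals}\label{sec:dark}

\subsection{Katabolizable tableaux}

A \emph{tabloid} $A = \langle A_1; \ldots; A_\ell\rangle$ is a sequence of weakly increasing words, called rows.
A tableau is a tabloid whose last rows may be empty.
The operator $P_i$ replaces $A_i$ and $A_{i + 1}$ by the two rows of the insertion tableau of the word $A_{i + 1}A_i$.
The operator $\kat$ deletes all $1$'s, subtracts one from the other entries, and moves the first row to the bottom.

\begin{defn}[{\cite[Definition~6.14]{BMP}}]
Let $A$ have entries in $[n]$, and let $w_1 = i_1\cdots i_r$ and $A' = P_{i_r}\cdots P_{i_1}A$.
Then $A$ is \emph{$\bw$-katabolizable} if all $1$'s of $A'$ are in the first row and $\kat(A')$ is $(w_2, \ldots, w_n)$-katabolizable.
For $n = 0$, the condition is empty.
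\end{defn}

For $\ell = n$ and the tuple $\bw(\dvec)$ of a root ideal $\Psi$, this is $\Psi$-katabolizability as in~\cite[Definition~4.2]{Cho}.
Each $P_i$ fixes every tableau, so $w_1$ plays no role for tableaux.

We will use the following theorem only in the proof of Theorem~\ref{thm:formula}.
It is the character formula for DARK crystals, with the terms grouped by classical components.

\begin{thm}[{\cite[Section~7]{BMP}; see also~\cite[Corollary~3.8]{Bla}}]\label{thm:BMP}
Let $\mu$ be a partition, and let $w_1$ be a reduced word for the longest element of $\mathfrak S_\ell$.
Then the right side of \eqref{eq:rotation} equals $\sum_T q^{\charge(T)}s_{\sh(T)}(x_1, \ldots, x_\ell)$, where $T$ runs over the $\bw$-katabolizable tableaux of content $\mu$.
\end{thm}

\subsection{DARK crystals}

Let $B^\mu$ be the set of tensors $b = b_n \otimes \cdots \otimes b_1$, where $b_j$ is a weakly increasing word of length $\mu_j$ in the letters $[\ell]$.
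For $1 \leq i < \ell$, we repeatedly cancel pairs $(i + 1)i$ in the subword of $b_n\cdots b_1$ on the letters $i$ and $i + 1$.
What remains is $i^{\varphi_i(b)}(i + 1)^{\varepsilon_i(b)}$.
The operator $\tf_i$ changes the last of these $i$'s to $i + 1$, and $\te_i$ changes the first of these $(i + 1)$'s to $i$.
We write $\te_i^{\max}b = \te_i^{\,\varepsilon_i(b)}b$, and we call $b$ \emph{highest} if every $\varepsilon_i(b)$ is zero.
The map $\tau$ adds one to every letter modulo $\ell$ and sorts each factor.

For a tabloid $A$ of content $\mu$, the $j$th factor of $\inv(A) \in B^\mu$ lists the rows in which $j$ occurs, with multiplicity.
We have $\inv(P_iA) = \te_i^{\max}\inv(A)$, and $\inv(\kat A)$ is obtained from $\inv(A)$ by dropping the rightmost factor and applying $\tau^{-1}$~\cite[Propositions~6.9 and~6.13]{BMP}.
We transfer the notion of katabolizability to $B^\mu$ through the bijection $\inv$.
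Thus:
\begin{itemize}
	\item $b$ is $(iw_1, w_2, \ldots, w_n)$-katabolizable if and only if $\te_i^{\max}b$ is $\bw$-katabolizable;
	\item $b$ is $(\emptyset, w_2, \ldots, w_n)$-katabolizable if and only if $b = \tau x \otimes 1^{\mu_1}$ for a $(w_2, \ldots, w_n)$-katabolizable $x$.
\end{itemize}

For $X \subseteq B^\mu$, let $\F_iX$ be the set of nonzero elements $\tf_i^{\,a}b$ with $b \in X$ and $a \geq 0$.
With $\F_{i_1\cdots i_r} = \F_{i_1}\cdots\F_{i_r}$, the \emph{DARK crystal} of~\cite{BMP} is defined by
\begin{equation}\label{eq:dark}
	\mathcal B^{\mu; \bw} = \F_{w_1}\bigl(\tau\mathcal B^{(\mu_2, \ldots, \mu_n); (w_2, \ldots, w_n)} \otimes 1^{\mu_1}\bigr).
\end{equation}
For $n = 0$, it consists of the empty tensor.
Reversing the katabolism steps shows that every $\bw$-katabolizable element lies in $\mathcal B^{\mu; \bw}$.

Every connected component of $B^\mu$ has a unique highest element, which is $\inv(T)$ for a tableau $T$.
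We write $Q(b) = T$ for all $b$ in this component.
We call $b$ \emph{column-strict} if $b_1, \ldots, b_n$ are the rows of a tableau, from top to bottom.
For a partition $\mu$, the column-strict elements form the component of $n^{\mu_n} \otimes \cdots \otimes 1^{\mu_1}$.
Hence $b$ is column-strict if and only if $Q(b)$ is Yamanouchi.

\subsection{The combinatorial \texorpdfstring{$R$}{R}-matrix}

For rows $y$ and $u$ with $|y| \leq |u|$, we compute $R(y \otimes u) = u' \otimes v$ by the rule of Nakayashiki and Yamada~\cite[Section~3]{NY}.
Each letter of $y$ in turn is paired with the largest unpaired letter of $u$ that is strictly smaller.
If there is none, it is paired with the largest unpaired letter of $u$, and the pair is called \emph{winding}.
The row $v$ consists of the paired letters of $u$, and $u'$ consists of $y$ and the unpaired letters of $u$.
The result does not depend on the order of the letters of $y$.
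There is no winding pair exactly when $y \otimes u$ is column-strict.

The map $R$ commutes with $\te_i$, $\tf_i$, and $\tau$.
Together with its inverse, it generates an action $b \mapsto R_gb$ of $g \in \mathfrak S_n$ that permutes the lengths of the factors.
We have $Q(R_gb) = g \cdot Q(b)$, and $Q(b)^{\leq m} = Q(b_m \otimes \cdots \otimes b_1)$~\cite[Section~3]{Shi}.

For $S \subseteq [n]$ with $|S| = m$, let $b_S$ consist of the rightmost $m$ factors of $R_gb$, where $g$ maps $S$ increasingly onto $[m]$.
We keep indexing the factors of $b_S$ by $S$.
The facts above give
\begin{equation}\label{eq:subtensor}
	(b_S)_{S'} = b_{S'} \quad (S' \subseteq S), \qquad (\tau b)_S = \tau(b_S), \qquad Q(b_S) = Q(b)_S.
\end{equation}
By the tensor product rule, $(\tf_ib)_S$ is either $b_S$ or $\tf_i(b_S)$, and $\varepsilon_i(b) = 0$ implies $\varepsilon_i(b_S) = 0$.

\section{Preservation of katabolizability}\label{sec:preservation}

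We call $\mu$ \emph{regular} if $\mu_1 > \cdots > \mu_n > 0$.
For regular $\mu$, we attach a placement to every element of $B^\mu$ and describe each DARK crystal by inequalities between placements.
We then take a limit.

\subsection{Moving the first row}

\begin{lem}\label{lem:first-row}
Let $b = b_m \otimes \cdots \otimes b_1$ with $|b_1| \geq \cdots \geq |b_m| > 0$, let $v = b_{[2, m]}$, and let $a \in [\ell]$.
\begin{enumerate}
	\item If $b$ is column-strict with letters in $[a]$, then $v$ is column-strict with letters in $[a - 1]$.
	\item If the largest letter of $b_1$ is $a$, then the converse of \textup{(1)} holds.
\end{enumerate}
\end{lem}
\begin{proof}
We set $u_1 = b_1$ and $R(b_j \otimes u_{j - 1}) = u_j \otimes v_j$ for $2 \leq j \leq m$, so that $v = v_m \otimes \cdots \otimes v_2$.
We claim that $b$ is column-strict if and only if $v$ is column-strict and none of these steps has a winding pair.

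Each of these properties says that some consecutive factors of some $R_gb$ are column-strict.
The crystal operators preserve such a property, so we may assume that $b$ is highest.
If $b$ is column-strict, then $b_j$ consists of $j$'s.
By induction, $u_{j - 1}$ has letters in $[j - 1]$ and contains $b_{j - 1}$, so there is no winding and $v_j$ consists of $(j - 1)$'s.
Conversely, suppose that $v$ is column-strict and there is no winding.
Since $v$ is highest, $v_j$ consists of $(j - 1)$'s, so the letters of $b_j$ are at least $j$.
The $j$th factor from the right of a highest element has letters in $[j]$.
Thus $b_j$ consists of $j$'s for every $j$, and the claim follows.

In (1), there is no winding, so each letter of $v$ is smaller than a letter of $b$.

In (2), suppose that the largest letter of $u_{j - 1}$ is $a$.
No copy of $a$ is paired, because $v_j$ does not contain $a$.
A letter of $b_j$ that exceeds $a$ or starts a winding pair would be paired with such a copy.
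Hence $b_j$ has letters in $[a]$, there is no winding, and the largest letter of $u_j$ is again $a$.
By induction and the claim, $b$ is column-strict with letters in $[a]$.
\end{proof}

Let $\mu$ be regular and $b \in B^\mu$.
For $0 \leq a \leq \ell$, we call $S \subseteq [n]$ \emph{$a$-good} for $b$ if $b_S$ is column-strict with letters in $[a]$.
For $0 \leq c \leq n$, we define
\begin{align*}
	N_b(a, c) &= \max\{|S| : S \subseteq [c] \text{ is $a$-good}\} && (0 \leq a \leq \ell), \\
	N_b(\ell + i, c) &= \min\{i, c\} + \max\{|S| : S \subseteq [i + 1, c] \text{ is $\ell$-good}\} && (i \geq 0).
\end{align*}
The two formulas agree at $\ell$.
Let $1 \leq i < \ell$ and $a \neq i$.
The operators $\te_i$ and $\tf_i$ preserve column-strictness and the property of having letters in $[a]$.
Hence the $a$-good sets and the numbers $N_b(a, c)$ are constant along each $i$-string.

The next lemma is the only place in the analysis of $N_b$ where the parts of $\mu$ must be distinct.
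Its statement about $\ell$-good sets is close to~\cite[Lemma~5.7]{Cho}, which is proved there with affine Demazure crystals.

\begin{lem}\label{lem:rotation}
Let $b = \tau x \otimes 1^{\mu_1}$, and index the factors of $x$ by $[2, n]$.
For $S \subseteq [2, n]$ and $0 \leq a < \ell$, the set $S \cup \{1\}$ is $(a + 1)$-good for $b$ if and only if $S$ is $a$-good for $x$.
Moreover, when the factors of $x$ are renumbered by $[n - 1]$,
\[
	N_b(a + 1, c + 1) = N_x(a, c) + 1 \qquad (a \geq 0, \ 0 \leq c < n).
\]
\end{lem}
\begin{proof}
We have $b_{S \cup \{1\}} = \tau x_S \otimes 1^{\mu_1}$.
If $x_S$ contains $\ell$, then this tensor has a $1$ below its first row and is not column-strict.
Otherwise $\tau$ adds one to each letter of $x_S$.
This proves the first assertion.

Now let $S \subseteq [2, n]$ have least element $s$, and write $x_S = z_m \otimes \cdots \otimes z_1$.
We compute $b_S$ by moving the rightmost factor of $b_{S \cup \{1\}} = \tau(x_S \otimes \ell^{\mu_1})$ to the left.
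The first step is
\[
	R(z_1 \otimes \ell^{\mu_1}) = z_1^+ \otimes \ell^{\mu_s}, \qquad z_1^+ = z_1\ell^{\mu_1 - \mu_s}.
\]
Thus $b_S = \tau v \otimes 1^{\mu_s}$, where $z^+ = z_m \otimes \cdots \otimes z_2 \otimes z_1^+$ and $v = z^+_{[2, m]}$.
As above, $b_S$ is column-strict if and only if $v$ is column-strict with letters in $[\ell - 1]$.
Since $\mu_1 > \mu_s$, the largest letter of $z_1^+$ is $\ell$.
By Lemma~\ref{lem:first-row}, this condition holds if and only if $z^+$ is column-strict.
Since $|z_2| \leq |z_1|$, this holds if and only if $x_S$ is column-strict.
Therefore $b$ and $x$ have the same $\ell$-good subsets of $[2, n]$, which gives the formula for $a \geq \ell$.

If $x_S$ is column-strict, then there is no winding, so the added copies of $\ell$ take no part in the pairings.
Then $v = x_{S \setminus \{s\}}$.
Hence, for $a < \ell$, if $S$ is $(a + 1)$-good for $b$, then $S \setminus \{s\}$ is $a$-good for $x$.
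Together with the first assertion, this gives the formula for $a < \ell$.
\end{proof}

\subsection{Strictly decreasing content}

Throughout this subsection, $\mu$ is regular.

\begin{prop}\label{prop:placement}
For every $b \in B^\mu$, there is a placement $p$ with $N_b = N_p$ such that $\{j \leq c : p(j) \leq a\}$ is $a$-good for all $a \leq \ell$ and all $c$.
\end{prop}
\begin{proof}
We use induction on $n$ and then on the largest letter of $b_1$.
The case $n = 0$ is trivial.
If $b_1 = 1^{\mu_1}$, then $b = \tau x \otimes 1^{\mu_1}$ for some $x$.
By Lemma~\ref{lem:rotation} and \eqref{eq:N-tau}, we may take $p = \tau p'$, where $p'$ is the placement of $x$.

Suppose that the largest letter of $b_1$ is $i + 1 \geq 2$.
The copies of $i + 1$ in $b_1$ are not cancelled, so the rightmost factor of $b^0 = \te_i^{\max}b$ has largest letter $i$.
Let $p^0$ be the placement of $b^0$.
The values $N_{b^0}(a, 1)$ show that $p^0(1) = i$.
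We set $p = s_i * p^0$, so that $p(1) = i + 1$.
For $a \neq i$, the assertions for $b$ and $p$ are the same as those for $b^0$ and $p^0$.

Let $a = i$ and $c \geq 1$.
The set $\{j \leq c : p(j) \leq i + 1\}$ is $(i + 1)$-good and contains $1$.
Removing $1$ gives $\{j \leq c : p(j) \leq i\}$, which is $i$-good by Lemma~\ref{lem:first-row}(1).
On the other hand, an $i$-good set $S$ cannot contain $1$, and $S \cup \{1\}$ is $(i + 1)$-good by Lemma~\ref{lem:first-row}(2).
Hence $N_b(i, c) \leq N_b(i + 1, c) - 1 = N_p(i, c)$, and equality holds.
\end{proof}

\begin{lem}\label{lem:top}
If $\varepsilon_i(b) = 0$, then $N_b(i, c) = \min\{N_b(i + 1, c),\, N_b(i - 1, c) + 1\}$ for all $c$.
\end{lem}
\begin{proof}
Let $p$ be as in Proposition~\ref{prop:placement}.
If the equality fails, then there is $j$ such that $p(j) = i + 1$ and $i \notin p([j])$.
The set $S' = \{j' < j : p(j') \leq i - 1\}$ is $(i - 1)$-good, and $S = S' \cup \{j\}$ is $(i + 1)$-good.
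We have $b_S = y \otimes b_{S'}$ for a row $y$.
Since $\varepsilon_i(b_S) = 0$ and $b_{S'}$ does not contain $i$, the row $y$ does not contain $i + 1$.
Thus $S$ is $i$-good.
This contradicts $|S| = N_p(i, j) + 1$.
\end{proof}

For a placement $p$, we set
\[
	\mathcal E_p = \{b \in B^\mu : N_b(a, c) \geq N_p(a, c) \text{ for all } a, c\}.
\]

\begin{prop}\label{prop:dark}
For every tuple $\bw$, the set of $\bw$-katabolizable elements of $B^\mu$, the DARK crystal $\mathcal B^{\mu; \bw}$, and the set $\mathcal E_{p_\bw}$ coincide.
\end{prop}
\begin{proof}
We use induction on $n$ plus the total length of the words.
Suppose that $w_1$ is empty.
The inequality $N_b(1, 1) \geq 1$ says that $b_1 = 1^{\mu_1}$.
By Lemmas~\ref{lem:recursion} and~\ref{lem:rotation}, each of the three sets is obtained from the corresponding set for $(w_2, \ldots, w_n)$ by the map $x \mapsto \tau x \otimes 1^{\mu_1}$.

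Suppose that $w_1$ begins with $i$.
Let $\bw'$ be obtained by deleting this letter, and let $p' = p_{\bw'}$ and $p = p_\bw = s_i * p'$.
If $b \in \mathcal B^{\mu; \bw}$, then $b$ lies on the $i$-string of an element of $\mathcal E_{p'}$.
Thus $N_b(a, c) \geq N_{p'}(a, c) = N_p(a, c)$ for $a \neq i$.
The case $a = i$ follows from \eqref{eq:N-star} and the lower bound in \eqref{eq:N-bounds}, which applies to $N_b$ by Proposition~\ref{prop:placement}.
Hence $b \in \mathcal E_p$.

If $b \in \mathcal E_p$, then $b^0 = \te_i^{\max}b$ satisfies $N_{b^0}(a, c) \geq N_{p'}(a, c)$ for $a \neq i$.
The case $a = i$ follows from Lemma~\ref{lem:top} and the upper bound in \eqref{eq:N-bounds} for $p'$.
Thus $b^0 \in \mathcal E_{p'}$, so $b^0$ is $\bw'$-katabolizable and $b$ is $\bw$-katabolizable.
Finally, every $\bw$-katabolizable element lies in $\mathcal B^{\mu; \bw}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
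Let $b = \inv(T)$.
By \eqref{eq:subtensor}, a set $S$ is $\ell$-good if and only if $T_S$ is Yamanouchi.
By Proposition~\ref{prop:placement} and \eqref{eq:N-blocks}, the set partition of the placement of $b$ has the property required of $\type(T)$.
It is unique because the numbers $\bl_I$ determine a set partition.

Let $p = p_\bw$.
The inequalities $N_b(a, c) \geq N_p(a, c)$ with $a \geq \ell$ say that $\bl_I(\type(T)) \geq \bl_I(\sigma(\bw))$ for all $I$.
We show that they imply the inequalities with $a < \ell$.
If $S$ is $\ell$-good, then $b_S$ is highest and column-strict, so its $t$th row consists of $t$'s.
Hence the $\min\{a, |S|\}$ smallest elements of $S$ form an $a$-good set, and
\[
	N_b(a, c) \geq \min\{a, N_b(\ell, c)\} \geq \min\{a, N_p(\ell, c)\} \geq N_p(a, c).
\]
The criterion now follows from Proposition~\ref{prop:dark}.
If $k > \mu_1$, then $\mu^\perp$ is regular, and the last assertion follows from Lemma~\ref{lem:subtableaux}.
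\end{proof}

\subsection{Arbitrary partition content}

We use Choi's idea of perturbing the content~\cite[Section~5.4]{Cho}, with a Lipschitz estimate in place of his decomposition into cones.

We record a tabloid or a tensor by the multiplicity of each letter in each row.
We call a map \emph{tropical} if its coordinates are given by expressions in the input coordinates that use only $+$, $-$, $\min$, and $\max$.
Such maps are positively homogeneous of degree one and Lipschitz, and they are closed under composition.

The functions $\varepsilon_i$ and $\varphi_i$ are tropical by the tensor product rule.
For $a \leq \varphi_i(x \otimes y)$, we have
\[
	\tf_i^{\,a}(x \otimes y) = \tf_i^{\,a - r}x \otimes \tf_i^{\,r}y, \qquad r = \min\{a, \max\{0, \varphi_i(y) - \varepsilon_i(x)\}\},
\]
and there is a similar formula for $\te_i^{\,a}$.
By induction on the number of factors, the maps $(a, b) \mapsto \tf_i^{\,\min\{a, \varphi_i(b)\}}b$ and $\te_i^{\max}$ are tropical (see also~\cite[Lemma~5.12]{Cho}).
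The maps $\tau^{\pm 1}$ and $\inv$ are linear.
The map $Q$ is tropical, since $\inv(Q(b))$ is obtained from $b$ by applying the operators $\te_i^{\max}$ along a reduced word for the longest element of $\mathfrak S_\ell$.
On a tableau $T$, viewed as the tensor product of its rows, the LS action is $s_i \cdot T = \tf_i^{\,\varphi_i(T)}\te_i^{\max}T$.
By \eqref{eq:restriction}, the shape of $(D_{n, k}T)^{\leq m}$ is the complement of the shape of $T^{\leq m}$ in $(k^m)$, so $D_{n, k}T$ is linear in $(T, k)$.
Thus $(T, k) \mapsto \Phi_{n, k}T$ is tropical.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Phi_{n, k}$ is an involution, it suffices to prove one implication.
We assume that $T$ is $\bw$-katabolizable.

For a tableau $U$, we run all $n$ steps of the $\bw'$-katabolism, continuing even if a test fails.
Let $\eta(U)$ be the total number of $1$'s found outside the first row in these tests.
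Then $\eta$ is tropical and nonnegative, and $\eta(U) = 0$ if and only if $U$ is $\bw'$-katabolizable.

Let $L$ be the total length of the words in $\bw$.
For a partition $\nu = (\nu_1, \ldots, \nu_n)$ and $\alpha \in \Z_{\geq 0}^L$, we define $b(\nu, \alpha) \in \mathcal B^{\nu; \bw}$ by following \eqref{eq:dark}.
At the $j$th operator $\F_i$, we replace the current element $b$ by $\tf_i^{\,\min\{\alpha_j, \varphi_i(b)\}}b$.
Since $\inv(T) \in \mathcal B^{\mu; \bw}$, there is $\alpha^0$ with $b(\mu, \alpha^0) = \inv(T)$.
For $\kappa, \epsilon \in \Z_{\geq 0}$, we set
\[
	V = Q(b(\nu, \alpha)), \qquad k' = \max\{\kappa, \width(V)\} + \epsilon, \qquad h(\nu, \alpha, \kappa, \epsilon) = \eta(\Phi_{n, k'}V).
\]
The function $h$ is tropical, and $h(\mu, \alpha^0, k, 0) = \eta(\Phi_{n, k}T)$.

Suppose that $\nu$ is regular and $\epsilon = 1$.
By Proposition~\ref{prop:dark}, we have $b(\nu, \alpha) \in \mathcal E_{p_\bw}$.
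The numbers $N_b(a, c)$ with $a \geq \ell$ depend only on $Q(b)$, so $\bl_I(\type(V)) \geq \bl_I(\sigma(\bw))$ for all $I$.
Since $k' > \width(V) \geq \nu_1$, Theorem~\ref{thm:criterion} shows that $\Phi_{n, k'}V$ is $\bw'$-katabolizable.
Thus $h(\nu, \alpha, \kappa, 1) = 0$.

For every integer $t \geq 1$, the partition $t\mu + \delta$ with $\delta = (n, n - 1, \ldots, 1)$ is regular.
Therefore
\[
	t\,\eta(\Phi_{n, k}T) = h(t\mu, t\alpha^0, tk, 0) - h(t\mu + \delta, t\alpha^0, tk, 1).
\]
The right side is bounded independently of $t$, because $h$ is Lipschitz.
Hence $\eta(\Phi_{n, k}T) = 0$, as required.

For the last assertion, let $\sigma(\bw'') = \sigma(\bw)$.
By Lemma~\ref{lem:root-ideals}, there is $\bw'$ with $\sigma(\bw') = \sigma(\bw)^\dagger$.
Then $\bw$-katabolizability and $\bw''$-katabolizability of $T$ are both equivalent to $\bw'$-katabolizability of $\Phi_{n, k}T$.
\end{proof}

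\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Lemmas~\ref{lem:recursion} and~\ref{lem:root-ideals}, we may choose $\bw$ such that $\sigma(\bw) = \sigma$ and $w_1$ is a reduced word for the longest element of $\mathfrak S_\ell$.
Since $\ell \geq n$, we can compare Schur coefficients in Proposition~\ref{prop:rotation} and Theorem~\ref{thm:BMP}.
\end{proof}

\begin{exmp}\label{ex:stronger}
Let $\ell = n = 4$ and $k = 8$, and let $\lambda = (8, 7, 1, 0) = \lambda^\perp$ and $\mu = (7, 5, 3, 1) = \mu^\perp$.
For $\Psi$ as in Example~\ref{ex:rank-one}, we have $K^\Psi_{\lambda, \mu}(q) = 2q^3$.
The two $\Psi$-katabolizable tableaux are
\[
	T_1 = \langle1^74; 2^533; 3; \emptyset\rangle, \qquad T_2 = \langle1^73; 2^534; 3; \emptyset\rangle.
\]
Each of them is katabolizable for exactly the root ideals that contain $(2, 3)$.
Thus root ideals and charge do not tell us whether $\Phi_{4, 8}$ interchanges them.
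For $\dvec = (4, 1, 4)$, the tabloids that are tested are
\begin{align*}
	T_1 &\longrightarrow \langle1^522; 2; \emptyset; 3\rangle \longrightarrow \langle111; 2; \emptyset; \emptyset\rangle \longrightarrow \langle1; \emptyset; \emptyset; \emptyset\rangle, \\
	T_2 &\longrightarrow \langle1^523; 2; \emptyset; 2\rangle \longrightarrow \langle111; \emptyset; \emptyset; 2\rangle \longrightarrow \langle\emptyset; \emptyset; 1; \emptyset\rangle.
\end{align*}
So only $T_1$ is katabolizable for $\sigma = 1|23|4$.
Since $\sigma^\dagger = \sigma$, Theorem~\ref{thm:main} shows that $\Phi_{4, 8}$ fixes both tableaux.
Their types are $1|23|4$ and $14|23$.
\end{exmp}

\begin{rmk}\label{rem:limits}
Theorem~\ref{thm:criterion} does not extend to repeated parts.
For $T = \langle134; 2\rangle$, the tableau $T_S$ is Yamanouchi whenever $|S| \leq 2$, so all the inequalities for $\sigma = 14|23$ hold.
However, $T$ is not katabolizable for the corresponding root ideal~\cite[Remark~5.11]{Cho}.

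Theorem~\ref{thm:main} does not extend to contents that are not partitions.
For $n = 3$, the tableau $T = \langle2; 3\rangle$ has content $(0, 1, 1)$ and is not katabolizable for $\Psi = \{(1, 2), (1, 3)\}$.
The tableau $\Phi_{3, 1}T = \langle3\rangle$ is $\Psi^\dagger$-katabolizable.
\end{rmk}

\section{Nonsymmetric Catalan functions}\label{sec:nonsymmetric}

For $w \in \mathfrak S_n$, the nonsymmetric Catalan function is~\cite[Definition~2.1]{BMP}
\[
	H(\Psi; \mu; w) = \pi_w\poly\Bigl(x^\mu\prod_{(i, j) \in \Psi}(1 - qx_i/x_j)^{-1}\Bigr).
\]
Here $\poly$ is a linear projection from Laurent polynomials onto polynomials, defined through the basis of key polynomials.
We only use that it fixes polynomials.

Let $G = \mathrm{GL}_n(\C)$, let $B$ be the upper triangular Borel subgroup, and let $X_w \subseteq G/B$ be the Schubert variety of $w$.
Let $\mathfrak n_\Psi$ be the $B$-module of matrices supported on $\Psi$.
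For a finite-dimensional $B$-module $M$, the Demazure character formula states that~\cite[Chapter~8]{Kum}
\begin{equation}\label{eq:demazure}
	\pi_w(\ch M) = \sum_i(-1)^i\ch H^i(X_w, G \times^B M^*)^*.
\end{equation}
The conjecture \cite[Conjecture~3.4(ii)]{BMP} asserts that the terms with $i > 0$ vanish when $M = S^d\mathfrak n_\Psi \otimes \C_\mu$ and $\mu$ is a partition.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
We write $\C^{42} = A_1 \oplus \cdots \oplus A_7$, where each $A_r$ is spanned by six consecutive basis vectors.
Let $U_r^0 \subseteq A_r$ be spanned by the first two of them.
Let $\mathfrak n_\Psi$ be the space of strictly block upper triangular matrices whose component $A_{r + 1} \to A_r$ maps $U_{r + 1}^0$ into $U_r^0$ for $1 \leq r \leq 6$.
This removes a southwest corner from each block next to the diagonal, so $\Psi$ is a root ideal.
Let $w \in \mathfrak S_6^7 \subseteq \mathfrak S_{42}$ act as $v = 645321$ on each block.
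The Schubert variety $X_v \subseteq \mathrm{GL}_6/B$ is the preimage of the Schubert divisor $Y \subseteq \operatorname{Gr}(2, 6)$.
Thus $X_w = X_v^7$ is a bundle of flag varieties over $Y^7$.

Let $f_d = \pi_w(\ch S^d\mathfrak n_\Psi)$, and let $\mu = (d^{42})$.
The coefficient of $q^d$ inside $\poly$ is a polynomial, so the coefficient of $q^d$ in $H(\Psi; \mu; w)$ is $(x_1\cdots x_{42})^df_d$.
We show that $f_d$ has a negative coefficient when $d$ is large.

We give the variables of the $r$th block height $-r$.
The operator $\pi_w$ preserves height.
Every root of $\Psi$ has height at least one, and the roots of height one span the part $\mathfrak m \subseteq \mathfrak n_\Psi$ with components $A_{r + 1} \to A_r$.
Hence the part of $f_d$ of height $d$ is $\pi_w(\ch S^d\mathfrak m)$.
Let $\chi_d$ be the sum of its coefficients.
The space $\mathfrak m$ is stable under the stabilizer of $(U_1^0, \ldots, U_7^0)$ in $\mathrm{GL}_6^7$, so it defines a vector bundle $\mathcal V$ on $Y^7$.
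By \eqref{eq:demazure} for $\mathrm{GL}_6^7$, we have $\chi_d = \chi(Y^7, S^d\mathcal V^*)$.

Let $\mathbb A = \bigoplus_{r = 1}^6\operatorname{Hom}(A_{r + 1}, A_r)$, which has dimension $216$.
The total space of $\mathcal V$ is
\[
	Z = \{(U_1, \ldots, U_7; g_1, \ldots, g_6) \in Y^7 \times \mathbb A : g_rU_{r + 1} \subseteq U_r \text{ for all } r\}.
\]
The projection $Z \to \mathbb A$ is proper.
Therefore $H^i(Z, \mathcal O_Z) = \bigoplus_dH^i(Y^7, S^d\mathcal V^*)$ is a finitely generated graded $\C[\mathbb A]$-module.
By generic base change, its rank is $\dim H^i(C, \mathcal O_C)$, where $C$ is a general fiber.
Taking leading terms of Hilbert polynomials gives
\[
	\chi_d = \chi(C, \mathcal O_C)\,\frac{d^{215}}{215!} + O(d^{214}).
\]

For invertible $g_r$, we have $U_r = g_rU_{r + 1}$.
Thus $C$ is the scheme-theoretic intersection of seven general translates of $Y$ in $\operatorname{Gr}(2, 6)$.
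This Grassmannian has dimension $8$, degree $14$, and canonical bundle $\mathcal O(-6)$, and $Y$ is a hyperplane section.
By Kleiman's theorem~\cite{Kle}, $C$ is a complete intersection curve.
Adjunction gives $\omega_C = \mathcal O_C(1)$, so $\chi(C, \mathcal O_C) = -\frac12\deg\omega_C = -7$.
Hence $\chi_d < 0$ for large $d$, and $f_d$ has a negative coefficient.
By \eqref{eq:demazure}, some cohomology group of odd degree is nonzero for $M = S^d\mathfrak n_\Psi \otimes \C_\mu$.
\end{proof}

\begin{rmk}\label{rem:credit}
Alexandersson found a key polynomial $\kappa_\alpha$ in $14$ variables for which the coefficient of $x_1\cdots x_{14}$ in $\kappa_\alpha\prod_{i < j}(1 - x_i/x_j)(1 - qx_i/x_j)^{-1}$ has a negative term~\cite[Theorem~1]{Ale}.
By the duality between keys and atoms, this polynomial in $q$ is an atom coefficient of $H(\Delta_{14}^+; (1^{14}); \mathrm{id})$.
The failure of atom positivity is therefore implicit in his work.
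Hodges obtained related counterexamples for products of keys~\cite{Hod}.
A negative atom coefficient does not by itself give a negative monomial coefficient or nonzero higher cohomology on $X_w$.
Our use of a curve as a space of subrepresentations is in the spirit of~\cite{Rei}.
\end{rmk}

\end{document}
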